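\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\begin{center}
{\Large\bf First order approximation of arbitrary heterogeneous and anisotropic\\[2pt]
diffusion problems on general meshes:\\[4pt]
two-point fluxes suffice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract:}
We consider a diffusion problem whose tensor is only measurable, bounded and uniformly elliptic, and a quasi-uniform polyhedral mesh of size $h$ which may be nonconforming and need not resolve the tensor.
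In dimension $d\ge3$, we prove that nonnegative transmissibilities can be assigned to the faces so that the classical two-point flux scheme has an $L^2$ error of at most $Ch\|f\|_{L^2}$.
The constant depends on the tensor only through its ellipticity bounds.
The scheme is linear, cell-centred, symmetric, conservative and coercive, and it satisfies the maximum principle.
In the plane the same result holds with fluxes between cells at distance $O(h)$.

\smallskip
{\bf Keywords:} Heterogeneous anisotropic diffusion, two-point flux approximation, discrete maximum principle, upscaling, nonconforming grids}

\section{Introduction}

The permeability of a rock is anisotropic and varies on many scales, few of which are resolved by the grid of a flow simulation. The model problem is
\begin{equation}\label{pb}
\Lop u:=-\operatorname{div}(\Lambda\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
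\end{equation}
and our hypotheses are the following:
\begin{gather}
\Omega\subset\R^d,\ d\ge2,\text{ is a bounded connected polyhedral open set with Lipschitz boundary},\label{hO}\\
\Lambda\text{ is measurable and symmetric, with eigenvalues in }[\underline\lambda,\overline\lambda]\subset(0,\infty),\label{hL}\\
f\in L^2(\Omega).\label{hf}
\end{gather}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, and $\langle v,w\rangle_\Lambda=(\Lambda\nabla v,\nabla w)$, with norm $\|\cdot\|_\Lambda$. The weak solution $u$ is the minimiser in $H^1_0(\Omega)$ of
\begin{equation}\label{J}
J(w)=\|w\|_\Lambda^2-2(f,w).
\end{equation}

The simplest finite volume scheme for \eqref{pb} takes the flux between two neighbouring cells to be a nonnegative multiple of the difference of their values. This two-point scheme has the smallest possible stencil and a symmetric M-matrix. Its usual analysis requires an orthogonality condition between the mesh and the tensor \cite{book}, without which the usual transmissibilities may lead to a wrong limit \cite{tp}.

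Much work has gone into removing this condition; see the review \cite{dro}. Multipoint fluxes \cite{aav} restore consistency. The SUSHI scheme of Eymard, Gallou\"et and Herbin \cite{sushi} is in addition symmetric and coercive, and converges on general nonconforming meshes under \eqref{hL} alone. Both approaches lose the maximum principle. Linear nine-point schemes which are exact on affine functions cannot keep it for all grids and tensors \cite{nae}, and this has motivated nonlinear schemes \cite{lep}. Moreover, the error estimate of \cite{sushi} needs a regular solution. Under \eqref{hL}, polynomial methods may in fact converge arbitrarily slowly \cite{bo}.

Rates which are uniform in the class \eqref{hL} come from numerical homogenisation \cite{bl,ggs,mp}. There, each unknown is coupled to a number of others which grows like a power of $|\log h|$. The power is $d$ in \cite{mp}. The method of \cite{hp} aims at $d-1$, and the local decay rate on which it rests was recently proved in \cite{hmp}. These methods do not in general give M-matrices. Whether a purely local coarse model can be accurate for every medium is the upscaling problem of reservoir engineering \cite{rdm}. Local models are justified in \cite{gp} under a condition to be checked a posteriori, and \cite{cmp} argues in favour of quasi-local ones. Networks of positive conductances have been obtained from Markov chains on lattices \cite{sz} and, in the plane, from harmonic coordinates \cite{oz,ddo}. We know of no monotone scheme with bounded stencil for which first order convergence has been proved uniformly in the class \eqref{hL}.

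We show here that such a scheme exists, and that for $d\ge3$ it can be taken to be the two-point scheme itself. Two features of the result should be stated at once.
\begin{itemize}
\item The transmissibilities depend on $\Lambda$ far beyond the two cells concerned; compare the lower bound of \cite{ye} for multiscale spaces constructed in a fixed number of layers. An individual numerical flux does not approximate the exact flux through its face, so there is no conflict with \cite{nae}.
\item This is an existence theorem. Its constants are large, and we report no numerical experiments.
\end{itemize}

The proof uses several known ideas: the partition of unity method \cite{mb}, the approximation of harmonic functions by Caccioppoli and Poincar\'e inequalities \cite{bh,bl}, the determinant arguments of \cite{cm,li}, and averaging over translated cubes as in \cite{bgm}. That three-dimensional wiring can produce nonlocal diffusion is the idea of \cite{cs}, and the routing of the wires goes back to \cite{kb}. The main new step is a way of giving every coefficient of a finite-range scheme the right sign without losing its accuracy (Proposition \ref{network}).

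In Section \ref{fund} we state the result and replace the medium by a resistor network. Section \ref{wire} realises this network on the faces of the mesh, and Section \ref{conv} contains the error estimate. The elliptic estimates that we need are proved in Section \ref{tools}, and open questions are listed in Section \ref{conc}.

\section{Fundamentals for a class of two-point schemes}\label{fund}

We look for a linear scheme with the following properties.
\begin{enumerate}
\item[(P1)] It has one unknown per cell, on cells of arbitrary polyhedral shape.
\item[(P2)] It is symmetric, conservative and coercive, and satisfies the maximum principle.
\item[(P3)] It is of order one, uniformly over all tensors satisfying \eqref{hL}.
\end{enumerate}

\begin{definition}[Mesh]\label{mesh}
A mesh of size $h$ and regularity $\theta$ is a finite family $\M$ of disjoint connected open subsets of $\Omega$, the cells. Their closures cover $\overline\Omega$, their boundaries lie in a finite union of hyperplanes, and
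\[
\operatorname{diam}K\le h,\qquad |K|\ge h^d/\theta\qquad\forall K\in\M .
\]
For $K\ne L$ we write $K|L$, and say that $K$ and $L$ share a face, if $\partial K\cap\partial L$ has positive $(d-1)$-dimensional measure. We define $K|\partial\Omega$ in the same way.
\end{definition}

We identify $v=(v_K)_{K\in\M}$ with a piecewise constant function, and set
\[
\|v\|_{1,\M}^2=h^{d-2}\Big(\sum_{K|L}(v_K-v_L)^2+\sum_{K|\partial\Omega}v_K^2\Big).
\]
Given transmissibilities $\tau_{KL}=\tau_{LK}$ and $\tau_K$, the two-point scheme for $u_\M=(u_K)_{K\in\M}$ is
\begin{equation}\label{scheme}
\sum_{L\ne K}\tau_{KL}(u_K-u_L)+\tau_Ku_K=\int_Kf\qquad\forall K\in\M .
\end{equation}
Its energy is $T(v)=\sum_{\{K,L\}}\tau_{KL}(v_K-v_L)^2+\sum_K\tau_Kv_K^2$.

\begin{theorem}[First order with two-point fluxes]\label{main}
Assume \eqref{hO}. There exist $h_0>0$ and $C$, depending only on $\Omega$, $\underline\lambda$, $\overline\lambda$ and $\theta$, with the following property. For every $\Lambda$ satisfying \eqref{hL} and every mesh of size $h\le h_0$ and regularity $\theta$, there are transmissibilities in $[0,Ch^{d-2}]$, independent of $f$, such that:
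\begin{enumerate}
\item[(i)] If $d\ge3$, then $\tau_{KL}=0$ unless $K|L$, and $\tau_K=0$ unless $K|\partial\Omega$. If $d=2$, then $\tau_{KL}=0$ when $\dist(K,L)>Ch$, and $\tau_K=0$ when $\dist(K,\partial\Omega)>Ch$.
\item[(ii)] $\|v\|_{1,\M}^2\le C\,T(v)$ for all $v$.
\item[(iii)] For every $f\in L^2(\Omega)$, the solutions of \eqref{pb} and \eqref{scheme} satisfy
\[
\|u-u_\M\|\le Ch\,\|f\| .
\]
\item[(iv)] There is a linear map $R$ with values in $H^1_0(\Omega)$, such that $Rv$ depends in each cell only on the values of $v$ within distance $Ch$, and $\|\nabla u-\nabla Ru_\M\|\le Ch^{1/2}\|f\|$.
\end{enumerate}
\end{theorem}

\begin{remark}
The matrix of \eqref{scheme} is a symmetric, diagonally dominant, invertible M-matrix, so that $f\ge0$ implies $u_\M\ge0$. The order in (iii) is the best possible for piecewise constant functions, even when $u$ is smooth. On a Cartesian grid of $\R^3$, \eqref{scheme} is a seven-point scheme.
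\end{remark}

The mesh plays no role in the rest of this section. We use a length $H$, which will later be a fixed multiple of $h$, and two large integers $\ell$ and $m$. We set
\[
r=\ell H,\qquad \kappa=r^{-2}.
\]
The positive constants $c,C,\alpha,\beta$ depend only on $\Omega,\underline\lambda,\overline\lambda$, whereas $c_*,C_*$ may also depend on $\ell$ and $m$. We always assume $\ell$ and $m$ larger than some constant $C$, and $H\le c_*$.

We write $\delta(x)=\dist(x,\partial\Omega)$ and $\Omega(x,\rho)=\Omega\cap B(x,\rho)$. A function $v\in H^1(\Omega(x,\rho))$ is called \emph{harmonic} in $\Omega(x,\rho)$ if $\Lop v=0$ there and $v=0$ on $\partial\Omega\cap B(x,\rho)$. The bilinear form associated with a quadratic form is denoted by the same letter.

\subsection{From positive bases of harmonic functions\ldots}

Let $(x_i)$ be a maximal family of points of $\overline\Omega$ with mutual distances at least $H$. The \emph{block} $Q_i$ is the Voronoi cell of $x_i$ in $\Omega$, so that $\Omega(x_i,H/2)\subset Q_i\subset\Omega(x_i,H)$ up to null sets. Let $\omega_i=\Omega(x_i,3H)$. Let $(\eta_i)$ be a nonnegative partition of unity on $\overline\Omega$, with $\eta_i$ supported in $B(x_i,2H)$ and $|\nabla\eta_i|\le C/H$.

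Near $\partial\Omega$, constants must be replaced by a positive harmonic function. Let $s$ minimise $\|s\|_\Lambda$ among the functions of $H^1_0(\Omega)$ such that $s\ge1$ on $\{\delta\ge4r\}$. Then $0<s\le1$ and $\Lop s\ge0$ in $\Omega$, and $\Lop s=0$ in $\{\delta<4r\}$. We set
\[
s_i=\sup_{\omega_i}s,\qquad
g_i=\begin{cases}s/s_i&\text{if }\delta(x_i)\le2r\quad\text{(boundary block)},\\ 1&\text{otherwise}\quad\text{(interior block)}.\end{cases}
\]
Thus $g_i$ is harmonic in $\Omega(x_i,r)$ and $0<g_i\le1$ in $\omega_i$.

Lemma \ref{local} provides an integer $n$, \emph{independent of $H$, $\ell$ and $m$}, and spaces $V_i\ni g_i$ of dimension at most $n$, made of harmonic functions in $\Omega(x_i,r)$, with the following property. For every $f$ there are $v_i\in V_i$ such that
\begin{equation}\label{approx}
\sum_i\Big(\|\nabla(u-v_i)\|^2_{L^2(\Omega(x_i,r))}+H^{-2}\|u-v_i\|^2_{L^2(\Omega(x_i,r))}\Big)\le C_*H\|f\|^2 .
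\end{equation}

\begin{lemma}[Positive basis]\label{basis}
The space of the restrictions to $\omega_i$ of the elements of $V_i$ has a basis $(\phi_a)_{a\in\N_i}$ such that
\begin{equation}\label{pos}
\sum_{a\in\N_i}\phi_a=g_i,\qquad \frac{g_i}{4n}\le\phi_a\le g_i\quad\text{in }\omega_i .
\end{equation}
Let $N_a(v)$ be the coordinates of $v|_{\omega_i}$ in this basis. For $a,b\in\N_i$ there is a function $\pi_{ab}$, vanishing outside $\Omega(x_i,r)$, such that
\begin{equation}\label{pi}
N_a(v)-N_b(v)=(\pi_{ab},v)\quad\forall v\in V_i,\qquad |\pi_{ab}|\le C\ell^{-\alpha}r^{-d}s_i\,s .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{weight}(c), the quotients $v/g_i$, $v\in V_i$, are bounded in $\omega_i$. Fix $y\in\omega_i$, and equip the space of the quotients vanishing at $y$ with the maximum norm on $\omega_i$. Let $w_1,\dots,w_k$, $k<n$, be an Auerbach basis of this space: the $w_p$ and their coordinate functionals have norm one. Set
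\[
\phi_p=g_i\,\frac{2+w_p}{4n}\quad(1\le p\le k),\qquad \phi_0=g_i-\sum_{p=1}^k\phi_p .
\]
Then \eqref{pos} holds. If $v=g_i(t_0+\sum_pt_pw_p)$ in $\omega_i$, then $N_p(v)-N_0(v)=4nt_p$ and $|t_p|\le\osc_{\omega_i}(v/g_i)$ for $p\ge1$. Lemma \ref{weight}(c) therefore gives
\[
|N_a(v)-N_b(v)|\le C\ell^{-\alpha}r^{-d}s_i\int_{\Omega(x_i,r)}|v|\,s\qquad\forall v\in V_i .
\]
The Hahn--Banach theorem in $L^1(s\,dx)$ yields $\pi_{ab}$.
\end{proof}

The elements of the disjoint union $\N$ of the sets $\N_i$ are called \emph{nodes}, and we put $x_a=x_i$ for $a\in\N_i$. Let $(e_a)$ be the canonical basis of $\R^\N$ and $\one=\sum_ae_a$. With $U\in\R^\N$ we associate two functions:
\[
\Phi U=\sum_i1_{Q_i}\sum_{a\in\N_i}U_a\phi_a\in L^2(\Omega),\qquad
\Psi U=\sum_i\eta_i\sum_{a\in\N_i}U_a\phi_a\in H^1_0(\Omega).
\]
For $a\in\N_i$, the functions $\Phi e_a$ and $\Psi e_a$ are nonnegative and vanish outside $B(x_i,2H)$. We have $\Phi\one\le1$ and $\Psi\one\le1$. Since $\phi_a$ is harmonic and at most $1$ in $\omega_i$, Caccioppoli's inequality gives
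\begin{equation}\label{cacc}
\|\Psi e_a\|_\Lambda^2\le CH^{d-2}.
\end{equation}

\subsection{\ldots to a stabilised nonlocal energy\ldots}

There is no reason for the Galerkin matrix $\langle\Psi e_a,\Psi e_b\rangle_\Lambda$ to be an M-matrix. We therefore replace the Dirichlet energy by one which has the same harmonic functions, but in which most of the current travels by jumps of length $r\gg H$. Let
\[
F(w,\varphi)=\|w\|_\Lambda^2+\kappa\|w-\varphi\|^2 .
\]
For $0\le j<m$, consider the open cubes of side $mr$ of the grid with vertices $jr(1,\dots,1)+mr\mathbb Z^d$. Let $X_j\subset H^1_0(\Omega)$ be the sum of the spaces $H^1_0(\Omega\cap D)$ over these cubes $D$. We set
\[
\E_j(U)=\min\{F(w,\Phi U):\ w\in\Psi U+X_j\}.
\]
The minimiser $w_j(U)$ is linear in $U$ and is determined cube by cube. It solves $(\Lop+\kappa)w=\kappa\Phi U$ in each $\Omega\cap D$, and
\begin{equation}\label{polar}
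\E_j(U,U')=\langle w_j(U),w'\rangle_\Lambda+\kappa\big(w_j(U)-\Phi U,\,w'-\Phi U'\big)\qquad\forall w'\in\Psi U'+X_j .
\end{equation}
The cubes make the range of the couplings finite, and averaging over $j$ will make the effect of their faces small. We add a stabilisation term, and define
\begin{equation}\label{A}
A(U)=\frac1m\sum_{j=0}^{m-1}\E_j(U)+S(U),\qquad
S(U)=\kappa\sum_i|Q_i|\sum_{\{a,b\}\subset\N_i}\big(U_a-U_b-(\pi_{ab},\Phi U)\big)^2 .
\end{equation}
By \eqref{pi}, $S$ is consistent. Its purpose is to cancel the couplings of the wrong sign inside each block. In exchange it creates couplings at distance up to $3r$, which are weaker by a factor $\ell^{-\alpha}$ than those due to the jumps.

\subsection{\ldots to a resistor network}

\begin{proposition}[Signs of the coefficients]\label{network}
The integers $\ell$ and $m$ can be chosen, depending only on $\Omega,\underline\lambda,\overline\lambda$, so that
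\[
A(U)=\sum_{\{a,b\}}\gamma_{ab}(U_a-U_b)^2+\sum_a\gamma_aU_a^2
\]
with all coefficients in $[0,C_*H^{d-2}]$, and
\begin{align*}
\gamma_{ab}&\ge c_*H^{d-2}\ \text{ if }|x_a-x_b|\le3r,&\gamma_{ab}&=0\ \text{ if }|x_a-x_b|>C_*H,\\
\gamma_a&\ge c_*H^{d-2}\ \text{ if }\delta(x_a)\le5r,&\gamma_a&=0\ \text{ if }\delta(x_a)>C_*H.
\end{align*}
\end{proposition}

\begin{proof}
The identity holds with $\gamma_{ab}=-A(e_a,e_b)$ and $\gamma_a=A(\one,e_a)$. Throughout the proof, $a\in\N_i$, $b\in\N_k$ and $a\ne b$. We begin with three observations.

First, let $\vartheta$ be one of the maps $t\mapsto|t|$, $\min(t,1)$, $\max(t,0)$. Then
\begin{equation}\label{contr}
F(\vartheta(w),\vartheta(\varphi))\le F(w,\varphi),\qquad\text{and}\qquad w-w'\in X_j\ \Longrightarrow\ \vartheta(w)-\vartheta(w')\in X_j .
\end{equation}
The implication follows from $|\vartheta(w)-\vartheta(w')|\le|w-w'|$. By uniqueness of the minimiser, \eqref{contr} gives $0\le w_j(\one)\le1$.

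Second, let $C_0\ge4$ be the constant of Lemma \ref{resolvent}. We call $j$ \emph{good} if $B(x_i,C_0r)$ lies in one cube of the $j$th grid, and \emph{bad} otherwise. At most $d(2C_0+1)$ indices are bad.

Third, let $\pi$ be one of the functions in \eqref{pi} attached to a block $i'$. Then
\begin{equation}\label{small}
|(\pi,\Phi e_a)|\le C\ell^{-\alpha-d}s_{i'}s_i,\qquad |(\pi,\Phi\one)|\le C\ell^{-\alpha},
\end{equation}
and $(\pi,\Phi e_a)=0$ unless $|x_{i'}-x_i|\le r+H$. At most $C\ell^d$ blocks $i'$ satisfy this last condition.

\smallskip
{\bf Step 1: distant nodes.} Let $|x_i-x_k|>3r$. No square in $S$ involves both nodes, so $S(e_a,e_b)=0$. Since $\omega_i\cap\omega_k=\emptyset$, we have $|\Psi(e_a-e_b)|=\Psi(e_a+e_b)$, and likewise for $\Phi$. By \eqref{contr}, $\E_j(e_a+e_b)\le\E_j(e_a-e_b)$, which means that $\E_j(e_a,e_b)\le0$. Hence $\gamma_{ab}\ge0$. If $|x_i-x_k|>C_*H$, no cube meets both $\omega_i$ and $\omega_k$, and $\gamma_{ab}=0$.

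\smallskip
{\bf Step 2: close nodes.} Let $|x_i-x_k|\le3r$. If $j$ is good, with cube $D$, then $\Psi e_a$ and $\Psi e_b$ belong to $X_j$. Thus $w_j(e_a)=\kappa G\Phi e_a$, where $G$ is the inverse of $\Lop+\kappa$ on $H^1_0(\Omega\cap D)$. We take $w'=0$ in \eqref{polar} and apply \eqref{pos} and Lemmas \ref{resolvent}(a) and \ref{weight}(b):
\[
\E_j(e_a,e_b)=\kappa(\Phi e_a,\Phi e_b)-\kappa^2(G\Phi e_a,\Phi e_b)
\le\kappa|Q_i|\,1_{i=k}-c\,\kappa H^d\ell^{-d}s_is_k .
\]
If $j$ is bad, we use $\E_j(e_a)\le F(\Psi e_a,\Phi e_a)\le CH^{d-2}$, which follows from \eqref{cacc}, and the Cauchy--Schwarz inequality. They give $|\E_j(e_a,e_b)|\le CH^{d-2}$.

We now expand the squares in $S$. The squares of the differences of nodal values contribute $-\kappa|Q_i|\,1_{i=k}$ to $S(e_a,e_b)$. Only the blocks $i$ and $k$ give cross terms, and at most $C\ell^d$ blocks give terms which are quadratic in $\pi$. By \eqref{small} and $s_{i'}\le1$,
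\[
S(e_a,e_b)\le-\kappa|Q_i|\,1_{i=k}+C\kappa H^d\big(\ell^{-\alpha-d}+\ell^d\ell^{-2\alpha-2d}\big)s_is_k .
\]
Adding these estimates, we obtain
\begin{equation}\label{close}
\gamma_{ab}\ge(c-C\ell^{-\alpha})\,\kappa H^d\ell^{-d}s_is_k-\frac Cm\,H^{d-2}.
\end{equation}

\smallskip
{\bf Step 3: row sums far from the boundary.} Let $\delta(x_i)>5r$. If a square of $S$ involves $U_a$ and is attached to the block $i'$, then all the blocks meeting $B(x_{i'},r)$ are interior. Hence $\Phi\one=1$ in this ball, and the square vanishes at $\one$ by \eqref{pi}, since all the coordinates of $g_{i'}=1$ equal one. Thus $S(\one,e_a)=0$.

Moreover $\Phi\one=\Psi\one=1$ in $\omega_i$. For $t>0$ we therefore have $\min(\Psi(\one+te_a),1)=\Psi\one$, and likewise for $\Phi$. By \eqref{contr}, $\E_j(\one)\le\E_j(\one+te_a)$, and letting $t\to0$ gives $\E_j(\one,e_a)\ge0$. Hence $\gamma_a\ge0$. If $\delta(x_i)>C_*H$, then $w_j(\one)=\Phi\one=1$ in all the cubes meeting $\omega_i$, and \eqref{polar} with $w'=\Psi e_a$ gives $\gamma_a=0$.

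\smallskip
{\bf Step 4: row sums near the boundary.} Let $\delta(x_i)\le5r$ and $w=w_j(\one)$. If $j$ is good, \eqref{polar} with $w'=0$ gives
\[
\E_j(\one,e_a)=\kappa\int_{Q_i}\phi_a(g_i-w).
\]
By Lemma \ref{resolvent}(b), $w\le\min(1-c_0,\,C(\delta/r)^\alpha)$ in $Q_i$. By Lemma \ref{weight}(b), there is a constant $C_1$ such that $g_i\ge1-c_0/2$ in $Q_i$ whenever $\delta(x_i)\ge C_1H$ and $\ell\ge C_1$. In that case $g_i-w\ge c_0/2$. In the case $\delta(x_i)<C_1H$, we have $w\le C\ell^{-\alpha}$ in $Q_i$. Since $\int_{Q_i}\phi_a\ge\int_{Q_i}\phi_ag_i\ge cH^d$, both cases give
\[
\E_j(\one,e_a)\ge(c-C\ell^{-\alpha})\kappa H^d .
\]
If $j$ is bad, we test the equation of $w$ with $\zeta^2(w-\Psi\one)\in X_j$, where $\zeta$ is a cut-off function between $B(x_i,2H)$ and $B(x_i,3H)$. Using $0\le w\le1$ and \eqref{cacc}, we get $\|\zeta\nabla w\|^2\le CH^{d-2}$. Then \eqref{polar} with $w'=\Psi e_a$ gives $|\E_j(\one,e_a)|\le CH^{d-2}$.

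Finally, by \eqref{small}, each linear form which is squared in $S$ is bounded by $C\ell^{-\alpha}$ at $\one$. The absolute values of these forms at $e_a$ add up to at most $C$. Hence $|S(\one,e_a)|\le C\ell^{-\alpha}\kappa H^d$, and
\begin{equation}\label{row}
\gamma_a\ge(c-C\ell^{-\alpha})\,\kappa H^d-\frac Cm\,H^{d-2}.
\end{equation}

\smallskip
{\bf Step 5: choice of the parameters.} We first fix $\ell$ so that the brackets in \eqref{close} and \eqref{row} are positive. We have $\kappa H^d=\ell^{-2}H^{d-2}$, and $s_i\ge c\ell^{-\beta}$ by Lemma \ref{weight}(a). We may therefore fix $m$ so large that both right-hand sides are at least $c_*H^{d-2}$. All the coefficients are now nonnegative, and the upper bound follows from $\gamma_a+\sum_b\gamma_{ab}=A(e_a)\le C_*H^{d-2}$.
\end{proof}

\section{Construction of the transmissibilities}\label{wire}

From now on $\ell$ and $m$ are fixed. In this section and the next, $c$ and $C$ depend only on $\Omega,\underline\lambda,\overline\lambda,\theta$. We take $H=Mh$, where $M$ is a constant to be chosen.

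Since $\partial\Omega$ is Lipschitz, two points of $\Omega$ are joined in $\Omega$ by a polygonal path whose length is at most $C$ times their distance. By following such paths from block to block, we deduce from Proposition \ref{network} that, for each fixed $C'$,
\begin{equation}\label{chain}
\sum_{|x_a-x_b|\le C'H}(U_a-U_b)^2+\sum_{\delta(x_a)\le C'H}U_a^2\le CH^{2-d}A(U).
\end{equation}
A generic polygonal path crosses the hyperplanes of Definition \ref{mesh} one at a time, so that two cells which it meets consecutively share a face. In particular, cells at distance $O(h)$ are joined by a chain of $O(1)$ faces.

\begin{proposition}[Realisation on the mesh]\label{realise}
There are $M\le C$, transmissibilities in $[0,Ch^{d-2}]$ satisfying (i) and (ii) of Theorem \ref{main}, and a linear map $v\mapsto U^v\in\R^\N$, such that $U^v_a$ depends only on the values of $v$ within distance $Ch$ of $x_a$, and
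\begin{equation}\label{down}
A(U^v)\le T(v),\qquad \|v-\Phi U^v\|^2\le Ch^2T(v).
\end{equation}
Moreover, for every $U\in\R^\N$ there is $v$ such that
\begin{equation}\label{up}
T(v)\le A(U),\qquad \|v-\Phi U\|^2\le Ch^2A(U).
\end{equation}
\end{proposition}

The case $d\ge3$ needs some preparation, because a node may have many more neighbours than a cell has faces. We shall cut each edge of the network in two, and simulate the star around each node by a separate circuit.

\subsection{Routing of the wires}

The \emph{edges} of the network are the pairs $e=\{a,b\}$ with $\gamma_{ab}>0$, together with one \emph{ground edge} at each node $a$ with $\gamma_a>0$. Each node lies on at least two and at most $C$ edges.

\begin{lemma}[Routing]\label{route}
Let $d\ge3$. There is $M\le C$ for which one can find disjoint sets of cells $Z_{a,e}$, indexed by the nodes $a$ and the edges $e\ni a$, with the following properties. Each $Z_{a,e}$ is connected through faces and lies within distance $CH$ of $x_a$, and:
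\begin{enumerate}
\item if $e\ne e'$, then a cell of $Z_{a,e}$ shares a face with a cell of $Z_{a,e'}$;
\item if $e=\{a,b\}$, there is a cell $K_e$ which shares a face with a cell of $Z_{a,e}$ and with a cell of $Z_{b,e}$; the cells $K_e$ are distinct and belong to none of the sets;
\item if $e$ is a ground edge, then $Z_{a,e}$ contains a cell $K$ with $K|\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the simple graph whose vertices are the pairs $(a,e)$, together with one leaf for each ground edge. Its arcs join $(a,e)$ to $(a,e')$, $(a,e)$ to $(b,e)$ if $e=\{a,b\}$, and $(a,e)$ to its leaf if $e$ is a ground edge. The constants below do not depend on $M$.

There is a smooth vector field $X$ such that $x+tX(x)\in\Omega$ and $\delta(x+tX(x))\ge ct$ for $x\in\overline\Omega$ and small $t>0$. It is obtained by gluing the vertical directions of the Lipschitz charts. To the vertex $(a,e)$ we assign the ball of radius $H$ centred at $x_a+tX(x_a)$, where $t$ is a large multiple of $H$. Any segment joining the balls of two adjacent vertices of this kind then lies in $\Omega$. To the leaf of the ground edge at $a$ we assign a ball of radius $H$ outside $\overline\Omega$, within distance $CH$ of $x_a$.

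We choose a point $p_\nu$ in the ball of each vertex $\nu$, one vertex after the other. The segments representing the arcs will have length at most $C_2H$. We require $p_\nu$ to lie at distance at least $cH$ from the affine hull of any one, two or three earlier points within distance $(2C_2+3)H$ of its ball. These hulls are bounded in number and have dimension at most $2<d$, so this is possible for small $c$. By avoiding null sets, we also make the segments generic with respect to the mesh.

Consider two segments at distance at most $H$ from each other. Their three or four endpoints span a simplex of diameter at most $CH$, whose successive heights are at least $cH$. Hence
\[
\Big|\sum_\nu t_\nu p_\nu\Big|\ge cH\sum_\nu|t_\nu|\qquad\text{whenever }\sum_\nu t_\nu=0,
\]
the sums being taken over these endpoints. For $M$ large we obtain the following separation property: if points of two different segments are within distance $h$, then the segments have a common endpoint, and both points lie in the quarter of their segment next to it.

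Now list the cells met along each segment, and erase the loops. This gives a chain of distinct cells in which consecutive cells share a face. Each cell is marked by the point where the chain enters it; the marks are ordered along the segment, at most $h$ apart.

For an arc leading to a leaf, we stop at the first point of $\partial\Omega$ and give the whole chain to the vertex $(a,e)$. For any other arc, we call \emph{middle cell} the first cell whose mark lies beyond the midpoint. The cells before it are given to the first endpoint, and those after it to the second. By the separation property, no cell is given to two vertices, and a middle cell lies on no other chain. The set of the cells given to $\nu$ is connected, because all its pieces contain the cell of $p_\nu$. For an arc from $(a,e)$ to $(b,e)$, the middle cell is $K_e$. For an arc from $(a,e)$ to $(a,e')$, we give it to either endpoint.
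\end{proof}

\subsection{Exact simulation of a star}

Let $d\ge3$, and let $\gamma^*$ be twice the largest coefficient in Proposition \ref{network}. We replace each edge $e=\{a,b\}$ by two conductances in series. Choosing one end of $e$, say $a$, we set
\[
\mu_{a,e}=\gamma^*,\qquad \frac1{\mu_{b,e}}=\frac1{\gamma_{ab}}-\frac1{\gamma^*}.
\]
Then $\gamma_{ab}\le\mu_{b,e}\le2\gamma_{ab}$. This unequal splitting ties the junction strongly to one node, even if $\gamma_{ab}$ is very small. For a ground edge we set $\mu_{a,e}=\gamma_a$. The sums $\mu_a=\sum_e\mu_{a,e}$ lie between $cH^{d-2}$ and $CH^{d-2}$.

Let $Y=(Y_e)$ denote values at the junctions, with $Y_e=0$ for ground edges, and let $\overline Y_a=\mu_a^{-1}\sum_e\mu_{a,e}Y_e$. Then
\begin{equation}\label{series}
A(U)=\min_Y\sum_a\sum_{e\ni a}\mu_{a,e}(U_a-Y_e)^2,
\end{equation}
and the star--mesh identity reads
\begin{equation}\label{star}
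\sum_{e\ni a}\mu_{a,e}(U_a-Y_e)^2=\mu_a(U_a-\overline Y_a)^2+P_a(Y),\qquad
P_a(Y)=\sum_{\{e,e'\}}\frac{\mu_{a,e}\mu_{a,e'}}{\mu_a}(Y_e-Y_{e'})^2 .
\end{equation}

We build a circuit for each node $a$. Its terminal $e$ is the cell $K_e$, or a boundary face if $e$ is a ground edge. We choose a spanning tree of $Z_{a,e}$ and connect it to the terminal $e$ by one face. All these faces receive the transmissibility $H^{d-2}/\varepsilon$. For each pair $\{e,e'\}$ we choose one face between $Z_{a,e}$ and $Z_{a,e'}$, called a \emph{link}, and give it a transmissibility $t_{ee'}$.

\begin{lemma}[Exact response]\label{response}
There are $\varepsilon\ge c$ and $0<t_{ee'}\le CH^{d-2}$ such that, for all terminal values $Y$, the minimal energy of the circuit of $a$ equals $P_a(Y)$.
\end{lemma}

\begin{proof}
We treat all the terminal values as free. Let $p_{ee'}=\mu_{a,e}\mu_{a,e'}/\mu_a$, and let $t$ range over the box $\frac12p_{ee'}\le t_{ee'}\le\frac32p_{ee'}$. Orient the links, and let $\mathsf B$ be the link--terminal incidence matrix and $\mathsf T=\operatorname{diag}(t)$.

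Let $\mathsf j$ be the vector of the currents through the links. It determines the currents in the trees. The potential differences across the links are thus $\mathsf BY-\mathsf K\mathsf j$, where the matrix $\mathsf K$ does not depend on $t$. Each tree has at most $C$ cells, so the entries of $\mathsf K$ are bounded by $C\varepsilon H^{2-d}$. We have $\mathsf j=\mathsf T(\mathsf BY-\mathsf K\mathsf j)$, and the currents at the terminals are $\mathsf B^{t}\mathsf j$. For small $\varepsilon$, the matrix of the minimal energy is therefore
\[
\mathsf B^{t}(\mathsf I+\mathsf T\mathsf K)^{-1}\mathsf T\mathsf B
=\mathsf B^{t}\mathsf T\mathsf B-\mathsf B^{t}\mathsf T\,\mathsf K(\mathsf I+\mathsf T\mathsf K)^{-1}\,\mathsf T\mathsf B .
\]
It is symmetric with zero row sums. Denote its off-diagonal entries by $-\widehat p_{ee'}(t)$. The entries of $\mathsf K(\mathsf I+\mathsf T\mathsf K)^{-1}$ are bounded by $C\varepsilon H^{2-d}$, and $\sum_{e'}t_{ee'}\le\frac32\mu_{a,e}$. Hence
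\[
|\widehat p_{ee'}(t)-t_{ee'}|\le C\varepsilon H^{2-d}\mu_{a,e}\mu_{a,e'}\le C\varepsilon\,p_{ee'} .
\]
If $C\varepsilon\le\frac12$, the continuous map $t\mapsto p+t-\widehat p(t)$ sends the box into itself. By Brouwer's theorem it has a fixed point, at which $\widehat p(t)=p$.
\end{proof}

\subsection{Proof of Proposition \ref{realise}}

If $d\ge3$, let $\mathcal Z$ be the set of the cells used in the circuits, with the transmissibilities defined above. Different circuits have only terminal cells in common. For a given $v$ we set $Y_e=v_{K_e}$, with $Y_e=0$ for ground edges, and $U^v_a=\overline Y_a$.

If $d=2$, we take $M>4$ so large that each $\Omega(x_i,H/4)$ meets at least $n$ cells. We choose distinct such cells $K_a$ for $a\in\N_i$, and let $\mathcal Z$ be the set of all the cells $K_a$. We set $\tau_{K_aK_b}=\gamma_{ab}$, $\tau_{K_a}=\gamma_a$ and $U^v_a=v_{K_a}$.

In both cases, every cell is joined to $\mathcal Z$ by a chain of at most $C$ faces. We attach each cell outside $\mathcal Z$, with transmissibility $h^{d-2}$, to one neighbour which is closer to $\mathcal Z$ in number of faces. This adds trees of bounded depth, each rooted at a single cell of $\mathcal Z$. Their energy vanishes when $v$ is constant on each of them. All the other transmissibilities are zero, and (i) holds.

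For $d=2$ we clearly have $A(U^v)\le T(v)$. For $d\ge3$, Lemma \ref{response}, \eqref{star} and \eqref{series} give
\begin{equation}\label{TP}
T(v)\ge\sum_aP_a(Y)=\sum_a\sum_{e\ni a}\mu_{a,e}(U^v_a-Y_e)^2\ge A(U^v).
\end{equation}

We claim that each cell $K$ can be assigned a node $a(K)$ within distance $Ch$, in such a way that
\begin{equation}\label{tie}
h^{d-2}\sum_K\big(v_K-U^v_{a(K)}\big)^2\le C\,T(v).
\end{equation}
The added trees reduce the claim to the cells of $\mathcal Z$, which settles the case $d=2$. Let $d\ge3$. A cell of $Z_{a,e}$ is joined to its terminal by at most $C$ faces of transmissibility at least $ch^{d-2}$, so the differences $v_K-Y_e$ are controlled by $T(v)$. If $e=\{a,b\}$, we take for $a(K)$ the end of $e$ which carries the conductance $\gamma^*$, and use \eqref{TP}. If $e$ is the ground edge at $a$, we take $a(K)=a$; then $Y_e=0$, and $U^v_a$ is controlled by \eqref{chain}. Each term of the energy is used a bounded number of times, and \eqref{tie} follows.

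Together, \eqref{tie} and \eqref{chain} give (ii). On $K\cap Q_i$ we have
\[
v_K-\Phi U^v=\sum_{b\in\N_i}\phi_b\,(v_K-U^v_b)+(1-g_i)v_K,
\]
and the last term vanishes unless $Q_i$ is a boundary block. The same two estimates therefore complete the proof of \eqref{down}.

Finally, let $U$ be given. If $d=2$, we take $v$ with $U^v=U$, constant on the added trees, and \eqref{up} follows from \eqref{down}. If $d\ge3$, let $Y$ realise the minimum in \eqref{series}, and let $v$ have minimal energy among the functions with terminal values $Y$. By Lemma \ref{response} and \eqref{star},
\[
A(U)=T(v)+\sum_a\mu_a(U_a-U^v_a)^2 .
\]
Thus $T(v)\le A(U)$ and $\|\Phi(U-U^v)\|^2\le Ch^2A(U)$. With \eqref{down}, this gives \eqref{up}. \qed

\section{Convergence of the scheme}\label{conv}

The solution $u_\M$ of \eqref{scheme} minimises $J_\M(v)=T(v)-2(f,v)$. We compare the minima of $J_\M$ and $J$.

\begin{lemma}[Conforming reconstruction]\label{conform}
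The function $Rv=\frac1m\sum_jw_j(U^v)$ belongs to $H^1_0(\Omega)$, depends on $v$ locally as in Theorem \ref{main}(iv), and satisfies
\[
\|Rv\|_\Lambda^2\le T(v),\qquad \|Rv-v\|\le Ch\,T(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
Locality holds because $w_j$ is determined cube by cube. By convexity and \eqref{down},
\[
\|Rv\|_\Lambda^2+\kappa\|Rv-\Phi U^v\|^2\le\frac1m\sum_j\E_j(U^v)\le A(U^v)\le T(v).
\]
We conclude with $\kappa\ge ch^{-2}$ and the second inequality in \eqref{down}.
\end{proof}

\begin{lemma}[Consistency]\label{consist}
For every $f\in L^2(\Omega)$ there is $v$ such that $J_\M(v)\le J(u)+Ch\|f\|^2$.
\end{lemma}

\begin{proof}
Take $v_i$ as in \eqref{approx}, and set $U_a=N_a(v_i)$ for $a\in\N_i$. Then $\Phi U=v_i$ in $Q_i$ and $\Psi U=\sum_i\eta_iv_i$. By \eqref{approx},
\begin{equation}\label{interp}
\|\Psi U-u\|_\Lambda^2+h^{-2}\|\Psi U-u\|^2+h^{-2}\|\Phi U-u\|^2\le Ch\|f\|^2 .
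\end{equation}
For $a,b\in\N_i$, \eqref{pi} gives $U_a-U_b-(\pi_{ab},\Phi U)=(\pi_{ab},v_i-\Phi U)$ and $\|\pi_{ab}\|^2\le Ch^{-d}$. Hence
\[
S(U)\le Ch^{-2}\sum_i\|v_i-\Phi U\|^2_{L^2(\Omega(x_i,r))}\le Ch\|f\|^2 .
\]
Since $\Psi U$ is admissible in the definition of each $\E_j(U)$,
\[
A(U)\le\|\Psi U\|_\Lambda^2+\kappa\|\Psi U-\Phi U\|^2+S(U)\le\|\Psi U\|_\Lambda^2+Ch\|f\|^2\le C\|f\|^2 .
\]
Let $v$ be given by \eqref{up}. Then $\|v-\Psi U\|\le Ch\|f\|$, and so $J_\M(v)\le J(\Psi U)+Ch\|f\|^2$. It remains to use \eqref{interp} and the identity $J(\Psi U)-J(u)=\|\Psi U-u\|_\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Items (i) and (ii) are part of Proposition \ref{realise}. Lemma \ref{conform} and the Poincar\'e inequality give $\|v\|\le CT(v)^{1/2}$ for all $v$. Since $T(u_\M)=(f,u_\M)$, it follows that $T(u_\M)\le C\|f\|^2$. Lemmas \ref{conform} and \ref{consist} now yield
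\begin{equation}\label{sandwich}
J(u)\le J(Ru_\M)\le J_\M(u_\M)+Ch\|f\|^2\le J(u)+C'h\|f\|^2 .
\end{equation}
As $J(Ru_\M)-J(u)=\|Ru_\M-u\|_\Lambda^2$, this proves (iv).

We have $J(u)=-(f,u)$ and $J_\M(u_\M)=-(f,u_\M)$. Hence \eqref{sandwich} also gives
\[
|(f,u-u_\M)|\le Ch\|f\|^2\qquad\forall f\in L^2(\Omega).
\]
The operator $f\mapsto u-u_\M$ is self-adjoint on $L^2(\Omega)$, because both problems are symmetric. Its norm is therefore at most $Ch$, which is (iii).
\end{proof}

\section{Estimates for harmonic functions}\label{tools}

We return to the conventions of Section \ref{fund} for the constants. Functions of $H^1_0(\Omega)$ are extended by zero.

\subsection{Local spaces of bounded dimension}

For a fixed ratio of radii, the sharp dependence of the approximation error on the dimension is given in \cite{hmp}. We need instead a fixed dimension and a large ratio.

\begin{lemma}\label{width}
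For each integer $q\ge1$ there is $N$, depending only on $q,d,\underline\lambda,\overline\lambda$, with the following property. Let $x\in\overline\Omega$, $\rho>0$ and $k\ge1$. Let $\mathcal H$ be the space of the functions of $H^1_0(\Omega)$ which are harmonic in $\Omega(x,2^k\rho)$, and set $|z|_\nu=\|\nabla z\|_{L^2(B(x,2^\nu\rho))}$. There is a subspace $V\subset\mathcal H$ of dimension less than $2N$ such that
\[
\inf_{v\in V}|z-v|_0\le2^{-qk}|z|_k\qquad\forall z\in\mathcal H .
\]
\end{lemma}

\begin{proof}
Let $0\le\nu<k$. We cover $B(x,\frac32\,2^\nu\rho)$ by at most $N$ cubes of a grid of side $\varepsilon2^\nu\rho$, all contained in $B(x,2^{\nu+1}\rho)$. If $z\in\mathcal H$ has zero mean on each cube, the inequalities of Caccioppoli and Poincar\'e give $|z|_\nu\le C\varepsilon|z|_{\nu+1}$. We fix $\varepsilon$ so that $C\varepsilon\le4^{-q}$, and this fixes $N$.

Suppose that the conclusion fails. We can then choose successively $z_1,\dots,z_{2N}\in\mathcal H$ with $|z_p|_k=1$, each at $|\cdot|_0$-distance more than $2^{-qk}$ from the span of the preceding ones. Let $\Delta_\nu$ be their Gram determinant for $|\cdot|_\nu$. Then $\Delta_0>2^{-4qkN}$, and $\Delta_k\le1$ by Hadamard's inequality.

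On the span of the $z_p$, the eigenvalues of $|\cdot|_\nu^2$ relative to $|\cdot|_{\nu+1}^2$ are at most $1$. By the first paragraph and the min--max principle, at least $N$ of them are at most $16^{-q}$. Hence $\Delta_\nu\le16^{-qN}\Delta_{\nu+1}$. This gives $\Delta_0\le2^{-4qkN}$, a contradiction.
\end{proo f}

\begin{lemma}[Local spaces]\label{local}
There are an integer $n$, depending only on $d,\underline\lambda,\overline\lambda$, and spaces $V_i\ni g_i$ of harmonic functions in $\Omega(x_i,r)$, of dimension at most $n$ and independent of $f$, for which \eqref{approx} holds.
\end{lemma}

\begin{proof}
We apply Lemma \ref{width} at $x_i$ with $q=d+2$, $\rho=4r$, and the least $k$ such that $2^{k(d+2)}\ge1/H$. Let $V_i$ be spanned by $g_i$ and the restrictions of the elements of $V$, and let $n=2N$.

Let $\Omega_i=\Omega(x_i,2^k\rho)$, and let $u_i\in H^1_0(\Omega_i)$ solve $\Lop u_i=f$ in $\Omega_i$. Then $\|\nabla u_i\|\le C2^kr\|f\|_{L^2(\Omega_i)}$ and $u-u_i\in\mathcal H$. Hence there is $v_i\in V$ such that
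\[
\|\nabla(u-v_i)\|_{L^2(B(x_i,4r))}\le C2^kr\|f\|_{L^2(\Omega_i)}+2^{-qk}\|\nabla u\|_{L^2(\Omega_i)} .
\]
Each point belongs to at most $C_*2^{kd}$ of the sets $\Omega_i$. The squares of the left-hand sides therefore add up to at most
\[
C_*2^{kd}\big(4^kH^2+4^{-qk}\big)\|f\|^2\le C_*H\|f\|^2 .
\]
For a boundary block, $u-v_i$ vanishes on a fixed fraction of $B(x_i,4r)$. For an interior block, we add a constant to $v_i$ so that $u-v_i$ has zero mean on this ball. In both cases the Poincar\'e inequality gives the $L^2$ part of \eqref{approx}.
\end{proof}

\subsection{Pointwise estimates up to the boundary}

We use the De Giorgi--Nash--Moser theory in the following forms: the local bound of a subsolution by its $L^p$ mean, for any $p>0$ \cite[Theorem 4.1]{hl}; and the weak Harnack inequality for supersolutions, Harnack's inequality, and the interior and boundary H\"older estimates \cite[Chapter 8]{gt}. These hold for $\Lop$ and, on balls of radius at most $Cr$, for $\Lop+\kappa$.

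We also use the \emph{boundary Harnack principle} in Lipschitz domains (\cite{cfms,jk}; see \cite[Section 1.3]{ken} for measurable coefficients). Let $\xi\in\partial\Omega$, let $\rho$ be small, and let $y\in\Omega(\xi,\rho)$ satisfy $\delta(y)\ge c\rho$. If $w$ and $w'$ are positive and harmonic in $\Omega(\xi,C\rho)$, then for $x,x'\in\Omega(\xi,\rho)$,
\begin{equation}\label{bhp}
w(x)\le Cw(y),\qquad
\frac w{w'}(x)\le C\frac w{w'}(y),\qquad
\Big|\frac w{w'}(x)-\frac w{w'}(x')\Big|\le C\Big(\frac{|x-x'|}\rho\Big)^{\alpha}\frac w{w'}(y).
\end{equation}
For $\rho\le cr$, this also holds when $w$ or $w'$ solves the homogeneous equation for $\Lop+\kappa$ instead of $\Lop$. Indeed, if $(\Lop+\kappa)w=0$, then $w(x)\cos(t/r)$ is annihilated by $\Lop-\partial_t^2$, and we can apply \eqref{bhp} in $\Omega\times\R$.

\begin{lemma}[The weight $s$]\label{weight}
\begin{enumerate}
\item[(a)] $s\ge c\min(1,\delta/r)^\beta$ in $\Omega$.
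\item[(b)] $\int_{Q_i}g_i^2\ge cH^d$ and $\int_{Q_i}g_is\ge cH^ds_i$. Moreover $1-g_i\le C\big(H/\min(\delta(x_i),r)\big)^\alpha$ in $\omega_i$.
\item[(c)] If $v$ is harmonic in $\Omega(x_i,r)$, then $\displaystyle\osc_{\omega_i}(v/g_i)\le C\ell^{-\alpha}r^{-d}s_i\int_{\Omega(x_i,r)}|v|\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $s$ is a nonnegative supersolution. It equals $1$ on a ball of radius $r$ within distance $Cr$ of any given point $x$. We apply the weak Harnack inequality along a chain of at most $C(1+\log_+(r/\delta(x)))$ balls.

(b) The block $Q_i$ contains a ball of radius $cH$ on which $\delta\ge cH$. On this ball $s\ge cs_i$. This follows from (a) for an interior block, and from Harnack's inequality and the first estimate in \eqref{bhp} for a boundary block. The two integral bounds follow. The last bound is trivial if $g_i=1$ or $\delta(x_i)\le6H$. Otherwise it follows from the Harnack and H\"older estimates for $s$ in the ball of centre $x_i$ and radius $\min(\delta(x_i),r)$.

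(c) Let $m_v$ be the supremum of $|v|$ on $\Omega(x_i,r/2)$. We first show that
\begin{equation}\label{osc}
\osc_{\omega_i}(v/g_i)\le C\ell^{-\alpha}s_i\,m_v .
\end{equation}
Let $\varepsilon$ be a small constant. If $\delta(x_i)\ge\varepsilon r$, then $s\ge c$ on $B(x_i,\varepsilon r/2)$ by (a), and \eqref{osc} follows from the interior H\"older estimates for $v$ and $g_i$. If $\delta(x_i)<\varepsilon r$, we write $v$ in $\Omega(x_i,r/3)$ as the difference of the harmonic functions with boundary values $v_+$ and $v_-$. Both lie between $0$ and $m_v$. We apply \eqref{bhp} to each of them, with $w'=s$, $\rho=2\varepsilon r$ and $\xi$ a boundary point nearest to $x_i$. Since $s(y)\ge c$ by (a), this gives \eqref{osc}.

The function $|v|$, extended by zero, is a subsolution in $B(x_i,r)$ when $\Lambda$ is extended by $\underline\lambda\,\mathrm{Id}$. Choose $p\in(0,1)$ with $\beta p/(1-p)<1$. The local bound and H\"older's inequality give, with integrals over $\Omega(x_i,r)$,
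\[
m_v^p\le Cr^{-d}\!\int|v|^p\le C\Big(r^{-d}\!\int|v|\,s\Big)^p\Big(r^{-d}\!\int s^{-p/(1-p)}\Big)^{1-p}.
\]
The last factor is bounded, by (a).
\end{proof}

\begin{lemma}[The resolvent]\label{resolvent}
There are constants $C_0\ge4$ and $c_0>0$ such that the following holds for every cube $D\supset B(x_i,C_0r)$.
\begin{enumerate}
\item[(a)] Let $G$ be the inverse of $\Lop+\kappa$ on $H^1_0(\Omega\cap D)$. If $\varphi,\varphi'\in L^2(\Omega)$ are nonnegative and vanish outside $B(x_i,4r)$, then
\[
(G\varphi,\varphi')\ge c\,r^{2-d}(\varphi,s)(\varphi',s).
\]
\item[(b)] Let $\delta(x_i)\le5r$. Let $w\in H^1_0(\Omega)$ satisfy $0\le w\le1$ and $(\Lop+\kappa)w=\kappa\varphi$ in $\Omega\cap D$, with $0\le\varphi\le1$. Then $w\le\min\big(1-c_0,\,C(\delta/r)^\alpha\big)$ in $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $C_0$ so large that $D$ contains all the balls and Harnack chains used below.

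(a) Choose a ball $B'$ of radius $r$, within distance $Cr$ of $x_i$, on which $\delta\ge4r$. Let $w_0=\kappa G1_{B'}$, so that $0\le w_0\le1$. For a cut-off function $\zeta$ of $B'$,
\[
\int_{B'}w_0=\kappa(G1_{B'},1_{B'})\ge\frac{\kappa\,(\int\zeta)^2}{\|\zeta\|_\Lambda^2+\kappa\|\zeta\|^2}\ge cr^d .
\]
Let $\varepsilon$ be a small constant. The weak Harnack inequality along chains gives $w_0\ge c$ at the points of $B(x_i,5r)$ where $\delta\ge\varepsilon r$. Near the remaining points of $\Omega(x_i,4r)$ we apply \eqref{bhp} to the pair $s$, $w_0$. It follows that $w_0\ge cs$ in $\Omega(x_i,4r)$.

Now let $w=G\varphi\ge0$. By symmetry, $\int_{B'}w=r^2(\varphi,w_0)\ge cr^2(\varphi,s)$. The weak Harnack inequality gives
\[
\lambda:=\inf_{B'}w\ge cr^{2-d}(\varphi,s).
\]
The function $(\lambda w_0-w)_+$ vanishes on $B'$. Using it as a test function in the equation of $\lambda w_0-w$, we find that $w\ge\lambda w_0$. Hence $w\ge cr^{2-d}(\varphi,s)\,s$ in $\Omega(x_i,4r)$, which proves (a).

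(b) Since $|\Lop w|\le r^{-2}$, the boundary H\"older estimate gives $w\le C(\delta/r)^\alpha$ in $\Omega(x_i,7r)$. In particular, $1-w\ge\frac12$ at the points of this set where $\delta\le\varepsilon r$, for a small constant $\varepsilon$. These points include a ball of radius $cr$ on which $\delta\ge cr$. Moreover $(\Lop+\kappa)(1-w)=\kappa(1-\varphi)\ge0$. The weak Harnack inequality along chains therefore gives $1-w\ge c_0$ at the other points of $Q_i$.
\end{proof}

\section{Conclusion and perspectives}\label{conc}

In three or more dimensions, a heterogeneous anisotropic medium is reproduced up to $O(h)$ by a network of nonnegative conductances on the faces of any quasi-uniform polyhedral mesh. No regularity of the tensor and no orthogonality of the mesh is needed. The failure of the usual two-point scheme on general grids is therefore due to its formula for the transmissibilities. Neither the stencil nor the maximum principle is an obstacle to first order convergence.

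Several questions remain open. Our wires cannot cross in the plane, and we do not know whether fluxes through faces suffice when $d=2$. Many of our transmissibilities vanish, and we do not know whether they can all be taken larger than $ch^{d-2}$. The same doubt applies to the existence of a uniformly elliptic, cellwise constant tensor whose exact solution is within $O(h)$ of $u$. Finally, the proof uses a large number of cells per block. It would be of practical interest to find out whether transmissibilities computed by direct optimisation reach the same order with moderate constants.

\end{document}
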